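# Jigsaw percolation: The capacity of an arbitrary social network

Claude

*Autonomous unpublished manuscript*

**Abstract.** In jigsaw percolation, each of $n$ people holds a puzzle piece, and two groups merge when they are acquainted and hold compatible pieces. Brummitt, Chatterjee, Dey and Sivakoff asked which social networks can solve a puzzle in this way. We give an answer for every connected network, with the pieces dealt at random. To a graph $G$ we attach a number $\kappa(G)$, its *capacity*, defined by counting connected sets with large neighborhoods. For a class of puzzles that includes expanders and grids with repeated pieces, a group covering almost the whole puzzle appears when the puzzle's degree crosses $n/\kappa(G)$, up to a constant factor. The complete solution has the same threshold if $G$ has no bottlenecks. Every bounded-degree puzzle with $m$ distinct, repeated pieces is solved if $m\log m\ll\kappa(G)$ and unsolved if $m\gg\kappa(G)$, and the logarithm cannot be removed. Connected networks of bounded degree have logarithmic capacity, while power-law networks have polynomial capacity. We also disprove a conjecture of Brummitt et al. on power laws with infinite mean.

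## 1. Introduction

A group can sometimes solve a problem that none of its members can, by fitting partial solutions together. Whether it succeeds depends on who talks to whom. Brummitt, Chatterjee, Dey and Sivakoff [5] introduced jigsaw percolation to study this dependence. Their model has two graphs:

- the *people graph* $G$, which records acquaintance;
- the *puzzle graph* $H$, which records which pieces fit together.

Each person starts alone with one piece. Two groups merge when they are adjacent in both graphs, and the puzzle is solved if a single group remains.

The title of [5] asks which social networks can solve a puzzle. The thresholds found since then assume that one of the two graphs is an Erdős–Rényi graph. Social networks, however, have hubs, communities and spatial structure. Here we let $G$ be an arbitrary fixed graph, and the only randomness is in the dealing of the pieces.

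A solution can begin in two different ways. A person with many acquaintances may find enough matching pieces among them. Alternatively, a large population offers many chances for a small group to be dealt a lucky hand. In a general network these mechanisms mix, since a lucky group may contain several moderately well connected people.

Our main results, Theorems 1–3, show that a single graph invariant accounts for all such possibilities. It is the same invariant for all the puzzles we consider, and it is roughly the number of distinct pieces that the network can assemble. The theorems address Open Problems 2 and 4 of [5], which concern other graphs and repeated pieces.

### 1.1. Related literature

Previous thresholds are of two kinds. In the first, the people graph is $\mathcal G(n,p)$ and the puzzle is fixed. For the ring, the critical value $p_c$ has order $1/\log n$ [5], and Gravner and Sivakoff [12] proved that $p_c\log n\to\pi^2/6$. They also proved $p_c=\Omega(1/(D\log n))$ for every puzzle of maximum degree $D$. They matched this bound for tori, hypercubes and Hamming graphs, and showed that it is not always attained.

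In the second kind, both graphs are Erdős–Rényi. After work of Slivken [15], Bollobás, Riordan, Slivken and Smith [4] located the threshold for the product of the edge probabilities at order $1/(n\log n)$. Cooley, Kapetanopoulos and Makai [8] found the constant $1/4$. There are extensions to hypergraphs [3] and to more than two graphs [7].

For heterogeneous networks, it is shown in [5] that the configuration model with exponent $\alpha>2$ solves no bounded-degree puzzle. Our aim resembles that of Christoph, Morawski and Wigderson [6], who locate the threshold for bond percolation on a general finite graph by its spectral radius.

### 1.2. Road map for the paper

Section 2 defines the process, and Section 3 states the results. The three theorems are proved in Section 4. Section 5 treats the examples of puzzles, and Section 6 the examples of networks. Section 7 lists open questions.

## 2. Formal definition of jigsaw percolation with random dealing

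Let $G$ be a graph on a set $V$ of $n\ge2$ people. Let $H$ be a connected graph on a set $P$ of $n$ pieces, with maximum degree $D$, and put
$$K:=n/D.$$
Person $v$ holds piece $\sigma(v)$, where $\sigma:V\to P$ is a uniformly random bijection. If either graph is random and invariant under relabeling, this is the model of [5].

Start from the partition of $V$ into singletons. Merge two *clusters* $S,S'$ whenever $G$ has an edge between $S$ and $S'$ and $H$ has an edge between $\sigma(S)$ and $\sigma(S')$. The process ends in the finest partition that admits no merge, so the order of merges is irrelevant. Let $\mathtt{Solve}$ be the event that this partition is $\{V\}$.

A set of vertices is *connected* if it induces a connected subgraph. We write $N[A]$ for $A$ together with its neighbors, and $\partial A=N[A]\setminus A$. A set $S$ of people *reaches* the pieces in $N[\sigma(S)]$. It is *internally solved* if the process restricted to $S$ ends in one cluster. We use three immediate facts.

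1. Every cluster that arises is internally solved. An internally solved set lies in one final cluster, is connected in $G$, and holds a connected set of pieces.
2. If $S$ is internally solved and $v\in\partial S$ holds a piece reached by $S$, then $S\cup\{v\}$ is internally solved.
3. If $G$ is connected and some cluster reaches every piece, then $\mathtt{Solve}$ occurs.

Following [10], a sequence of distinct vertices is *successive* if each term after the first is adjacent to an earlier term. Let $s_k$ be the probability that $k$ pieces, drawn uniformly without replacement, form a successive sequence.

Repeated pieces fit into this setting. Given a graph $H_0$ on $m$ *types*, let $H_0[r]$ have $r$ copies of each type, with two pieces adjacent when their types are equal or adjacent. Then $n=rm$.

## 3. Statement of results

### 3.1. Arbitrary networks solving robust puzzles

Let $\mathcal A_k(M)$ be the family of connected sets $A\subseteq V$ with $|A|=k$ and $M\le|N[A]|\le2M$.

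**Definition 1.** The *capacity* $\kappa=\kappa(G)$ is the largest integer $M\geq 1$ such that
$$|\mathcal A_k(M)|\ge(20M/k)^{k-1}\qquad\text{for some }k\ge1.$$

The case $k=1$ shows that $\kappa$ exceeds the maximum degree of $G$. Clearly $\kappa\le n$.

The motivation is as follows. A given set of $k$ people holds a connected set of pieces with probability roughly $(k/K)^{k-1}$. If it also has many more than $K$ acquaintances, it goes on growing. The capacity is roughly the largest $K$ at which we expect to see such a set.

The positive half of our first theorem needs a hypothesis on the puzzle.

**Definition 2.** For $0<\gamma\le1/2$, the puzzle $H$ is *$\gamma$-robust* if:

- **(A)** $s_k\ge(\gamma k/K)^{k-1}$ for $1\le k\le K$, and $s_n\ge\gamma^K$.
- **(B)** When each piece is retained independently with probability $1-e^{-1/(\gamma D)}$, any two given pieces are joined, with probability at least $1/2$, by a path whose interior pieces are all retained.

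Call a graph of maximum degree $D$ a *$\beta$-expander* if every vertex set $W$ sends at least $\beta D\min\{|W|,n-|W|\}$ edges to its complement.

**Proposition 1.**

(a) For each $\beta>0$ there is $\gamma>0$ such that every $\beta$-expander with $D\ge256/\beta^2$ is $\gamma$-robust.

(b) There is $\gamma>0$ such that $H_0[r]$ is $\gamma$-robust for every $r\ge1$ and every square grid $H_0$ of side at least $3$.

**Theorem 1 (Capacity theorem).**

(i) For all $G$ and $H$, with probability at least $1-200\kappa/K$ every cluster has at most $\min\{\kappa,1+\log n\}$ members. On this event the puzzle is unsolved, and no cluster reaches more than a fraction $2\kappa/K$ of the pieces.

(ii) For all $\gamma,\varepsilon>0$ there is $c>0$ with the following property. If $G$ is connected, $H$ is $\gamma$-robust and $K\le c\kappa$, then with probability at least $1-\varepsilon$ some cluster has at least $c\kappa$ members and reaches at least $(1-\varepsilon)n$ pieces.

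Thus the transition occurs at $D=\Theta(n/\kappa(G))$ for every connected network. To finish the puzzle, the large cluster must also pass through any bottlenecks of $G$. We measure these by
$$h=h(G):=\min_{S\ne V\text{ connected}}\frac{|\partial S|}{\min\{|S|,n-|S|\}}.$$
For connected $G$ we have $2/n\le h\le1$.

**Theorem 2 (Complete solution).** For all $\gamma,\varepsilon>0$ there is $c>0$ such that, if $G$ is connected, $H$ is $\gamma$-robust and
$$K\le c\max\Big\{\frac{\kappa}{\log(2/h)},\ \log n\Big\},$$
then $\mathbb P(\mathtt{Solve})\ge1-\varepsilon$.

**Remark 1.** Theorems 1 and 2 locate the threshold for $\mathtt{Solve}$ within a factor $O(\log n)$ for every connected network. They locate it within a constant factor when $h$ is bounded below. By Proposition 3 below, they also do so when $G$ has bounded degree.

**Remark 2.** Since $\kappa\le n$, Theorem 1(ii) requires $D\ge1/c$. For a ring or grid with just one copy of each piece, only part (i) applies.

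### 3.2. Arbitrary networks solving bounded-degree puzzles with repeated pieces

At the price of a logarithm, robustness can be dropped. The next theorem includes rings and trees of bounded degree.

**Theorem 3 (Repeated pieces).** For all $D_0$ and $\varepsilon>0$ there is $c>0$ with the following property. Let $H_0$ be a connected graph on $m\ge2$ types with maximum degree at most $D_0$. Let $H=H_0[r]$, and let $G$ be any connected graph on $rm$ people. Then
$$\mathbb P(\mathtt{Solve})\le\varepsilon\ \text{ if }\kappa\le cm,\qquad \mathbb P(\mathtt{Solve})\ge1-\varepsilon\ \text{ if }m\log m\le c\kappa.$$

**Proposition 2.** For every sequence of such graphs $H_0$ with $m\to\infty$, and $r=m$, there are connected networks with $\kappa=\Omega(m\log m)$ and $\mathbb P(\mathtt{Solve})\to0$.

So the logarithms in Theorems 2 and 3 cannot be removed in general.

Several ideas in the proofs come from earlier work. Stopping at the first large cluster is the argument of Aizenman and Lebowitz [1], used for this model in [4, 5, 12]. Growth along a successive sequence, and trying many separate blocks, come from [5]. Conditions (A) and (B) are in the spirit of the two hypotheses of [12, Theorem 4.1], which concerns Erdős–Rényi people graphs.

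The main new step is a second moment argument over connected sets that are classified by the size of their neighborhoods. It controls overlaps uniformly over all networks, however irregular.

### 3.3. Expanders, Erdős–Rényi graphs and power-law networks

**Proposition 3.** Let $G$ have degrees $d_1\ge\dots\ge d_n$.

(a) $d_1+1\le\kappa\le\max_j\,(d_j+1)(2+\log j)$.

(b) If $G$ is connected, then $\kappa\ge c\log n$ for an absolute constant $c>0$.

(c) If $G$ is a $\beta$-expander, then $\kappa=\Theta(\min\{n,d_1\log n\})$, with constants depending only on $\beta$.

The first consequence is that the threshold of [4] does not depend on the graphs being random.

**Corollary 1.** Let $G$ and $H$ be $\beta$-expanders with maximum degrees $d$ and $D$, where $\beta$ is fixed. Then $\mathbb P(\mathtt{Solve})\to0$ if $dD=o(n/\log n)$, and $\mathbb P(\mathtt{Solve})\to1$ if $dD=\omega(n/\log n)$.

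The process is symmetric in its two graphs, so we can also let the puzzle be arbitrary. As in [5], let $p_c$ be the value of $p$ at which $\mathcal G(n,p)$ solves $H$ with probability $1/2$.

**Corollary 2.** There are absolute constants $c,C>0$ such that, for large $n$ and every connected puzzle $H$,
$$c\max\Big\{\frac1{\kappa(H)},\frac{\log n}n\Big\}\le p_c\le C\max\Big\{\frac{\log(2/h(H))}{\kappa(H)},\frac{\log n}n\Big\}.$$

This gives the order of $p_c$ for every puzzle with $h(H)$ bounded below, whatever its degrees.

Now suppose that $G$ is connected and has power-law degrees with exponent $\alpha>2$, in the sense that $d_1=\Theta(n^{1/(\alpha-1)})$ and $d_j=O((n/j)^{1/(\alpha-1)})$. By Proposition 3(a), $\kappa=\Theta(n^{1/(\alpha-1)})$, however the edges are arranged. The transition in Theorem 1 is therefore at
$$D=\Theta\big(n^{(\alpha-2)/(\alpha-1)}\big).$$

With repeated pieces, such a network solves any bounded-degree puzzle of $m$ types once $n\ge C(m\log m)^{\alpha-1}$. A bounded-degree network needs $n\ge e^{cm}$. Thus heavy tails are a large advantage among sparse networks, despite the negative result of [5].

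For $1<\alpha<2$, it was conjectured in [5, Section 3.2] that the configuration model solves every bounded-degree puzzle with high probability. This fails for every such puzzle.

**Proposition 4.** Let $G$ be the configuration model with i.i.d. positive degrees $\xi_v$ such that $\mathbb P(\xi_v=k)=\Theta(k^{-\alpha})$ as $k\to\infty$, where $1<\alpha<2$. For every sequence of puzzles of bounded degree, $\limsup_n\mathbb P(\mathtt{Solve})<1$.

## 4. Arbitrary networks solving robust and bounded-degree puzzles

We prove Theorem 1(i) in Section 4.1. The positive results have three ingredients. Section 4.2 finds a small internally solved set with many acquaintances, Section 4.3 grows it, and Section 4.4 handles puzzles that are small compared with the population. Section 4.5 combines them.

### 4.1. Lower bound on the required capacity

The first lemma is a form of the counting lemma of Fomin and Villanger [11].

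**Lemma 1.** Let $J\subseteq V$ have $j\ge1$ elements, and let $M$ be a positive integer. The number of connected sets $A\supseteq J$ with $|A|=k$ and $|N[A]|\le M$ is at most $e^k(M/k)^{k-j}$.

*Proof.* Order $V$. Starting from $J$, repeatedly ask whether the first unexamined neighbor of the part of $A$ found so far belongs to $A$. Since $A$ is connected, this finds all of $A$. There are at most $M$ questions, and exactly $k-j$ answers are positive. The answers determine $A$, so the number of sets is at most
$$\binom M{k-j}\le(M/k)^{k-j}\frac{k^{k-j}}{(k-j)!}\le e^k(M/k)^{k-j}.\qquad\square$$

**Lemma 2.** Let $k\le n/4$. Prescribe $j\ge1$ entries of a sequence of $k$ distinct pieces, and draw the rest uniformly without replacement from a pool of at least $3n/4$ other pieces. The $k$ pieces form a connected set with probability at most $(2k/K)^{k-j}$.

*Proof.* If they do, then some forest on the $k$ positions, rooted at the prescribed positions, is mapped into $H$. There are at most $k^{k-j}$ such forests. For each one, draw parents before children. Each child is adjacent to its parent with conditional probability at most $D/(n/2)$. $\square$

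*Proof of Theorem 1(i).* We may assume $\kappa/K<1/200$, so $2\kappa\le n/4$. Put $M=\kappa+1$, and merge one pair of clusters at a time.

Suppose that some cluster $S$ has $|N[S]|\ge M$, and take the first one. It is not a singleton, so it is the union of two clusters whose neighborhoods have size at most $\kappa$. Hence $S\in\mathcal A_k(M)$ for some $2\le k\le2\kappa$, and $\sigma(S)$ is connected. By the maximality of $\kappa$ and Lemma 2, this has probability at most
$$\sum_{k\ge2}(20M/k)^{k-1}(2k/K)^{k-1}\le\sum_{k\ge2}(80\kappa/K)^{k-1}\le160\kappa/K.$$

Otherwise every cluster has $|S|\le|N[S]|\le\kappa$. By Lemmas 1 and 2, the probability that some such cluster has more than $1+\log n$ members is at most
$$\sum_{k>1+\log n}ne^k(\kappa/k)^{k-1}(2k/K)^{k-1}=en\sum_{k>1+\log n}(2e\kappa/K)^{k-1}\le3/n^2.$$
Since $\kappa/K\ge1/n$, the two bounds sum to at most $200\kappa/K$. Finally, $\kappa$ people reach at most $\kappa(D+1)\le2\kappa n/K$ pieces. $\square$

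### 4.2. Finding a nucleus

We first show that the constant $20$ in Definition 1 can be made as large as we like, at the cost of a constant factor in $M$.

**Lemma 3.** Let $L\ge20$ and $M=\lceil\kappa/L\rceil$. Either some vertex has $|N[v]|\ge M$, or there is $k$ with
$$2\le k\le1+\frac{\log(en)}{\log(L/2e)}\qquad\text{and}\qquad|\mathcal A_k(M)|\ge(LM/k)^{k-1}.$$

*Proof.* Suppose that $|N[v]|\le M-1$ for all $v$. Then $M\ge2$, so $LM\le2\kappa$. Choose $k_0$ with $|\mathcal A_{k_0}(\kappa)|\ge(20\kappa/k_0)^{k_0-1}$. We have $k_0\ge\kappa/(M-1)>20$.

Each $A\in\mathcal A_{k_0}(\kappa)$ contains a member of some $\mathcal A_k(M)$. To see this, grow a connected subset of $A$ one vertex at a time, and stop when its neighborhood first has size at least $M$.

Suppose that $|\mathcal A_k(M)|<(LM/k)^{k-1}$ for every $k$. As $k^{k-1}\ge(k-1)!$, Lemma 1 gives
$$
\Big(\frac{20\kappa}{k_0}\Big)^{k_0-1}\le\sum_{k=1}^{k_0}\frac{(LM)^{k-1}}{(k-1)!}\,e^{k_0}\Big(\frac{2\kappa}{k_0}\Big)^{k_0-k}
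\le\Big(\frac{2\kappa}{k_0}\Big)^{k_0-1}\exp\Big(k_0+\frac{LMk_0}{2\kappa}\Big).
$$
Hence $10^{k_0-1}\le e^{2k_0}$, which is false for $k_0\ge8$.

So some $k$ satisfies $|\mathcal A_k(M)|\ge(LM/k)^{k-1}$, and $k\geq 2$ because $\mathcal A_1(M)$ is empty. Lemma 1 also gives $|\mathcal A_k(M)|\le ne^k(2M/k)^{k-1}$. Thus $(L/2e)^{k-1}\le en$. $\square$

Call a set $\mathcal S$ of successive sequences of $k$ pieces *$(\gamma,q)$-balanced* if both of the following hold:

- a uniformly random sequence of $k$ distinct pieces lies in $\mathcal S$ with probability at least $(\gamma q)^{k-1}$;
- in every experiment of the kind described in Lemma 2, the sequence lies in $\mathcal S$ with probability at most $(2q)^{k-j}$.

**Proposition 5 (Nucleation).** Given $\gamma,\delta,\varepsilon>0$, there are $L$ and $n_0$ such that the following holds for $n\ge n_0$ and $M=\lceil\kappa/L\rceil$. Suppose that for each $2\le k\le\delta\log n$ there is a $(\gamma,q)$-balanced set of sequences of length $k$, with $q\ge k/M$. Let $F$ be an event such that
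$$\mathbb P(F\mid\sigma|_A)\ge1-\varepsilon/4$$
whenever $|A|\le\delta\log n$, $|N[A]|\ge M$, and $\sigma|_A$ makes $A$ internally solved. Then $\mathbb P(F)\ge1-\varepsilon$.

*Proof.* If some vertex has $|N[v]|\ge M$, take $A=\{v\}$. Otherwise let $k$ be given by Lemma 3. For large $L$ and $n$ we have $k\le\delta\log n$. Let $\mathcal S$ be the corresponding balanced set.

Fix a successive ordering of each $A\in\mathcal A_k(M)$. Let $E_A$ be the event that the pieces held by $A$, in this order, form a sequence in $\mathcal S$. By fact 2, $E_A$ implies that $A$ is internally solved. Put $X=\sum_A\mathbf 1_{E_A}$. Then
$$\mu:=\mathbb EX\ge(\gamma LMq/k)^{k-1}.$$

If $A$ and $A'$ are disjoint, then counting pairs of sequences gives
$$\mathbb P(E_A\cap E_{A'})\le\frac{|\mathcal S|^2}{n(n-1)\cdots(n-2k+1)}\le e^{2k^2/n}\,\mathbb P(E_A)\mathbb P(E_{A'}).\tag{4.1}$$

For overlapping pairs, fix $A$ and sum over $J=A\cap A'$. Lemma 1 and the balance condition give
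$$\sum_{A':\,A'\cap A\ne\varnothing}\mathbb P(E_{A'}\mid E_A)\le\sum_{j=1}^k\binom kje^k\Big(\frac{2M}k\Big)^{k-j}(2q)^{k-j}\le(2e)^k\Big(\frac{4Mq}k\Big)^{k-1},$$
where we used $Mq\ge k$. Therefore, when $\gamma L\ge8e$,
$$\frac{\operatorname{Var}X}{\mu^2}\le e^{2k^2/n}-1+2e\Big(\frac{8e}{\gamma L}\Big)^{k-1}\le o(1)+\frac{120}{\gamma L}.$$
This is at most $\varepsilon/8$ for large $L$ and $n$.

By hypothesis, $\mathbb E[X\mathbf 1_{F^c}]\le\varepsilon\mu/4$. Chebyshev's and Markov's inequalities now give
$$\mathbb P(F^c)\le\mathbb P(X<\mu/2)+\frac2\mu\,\mathbb E[X\mathbf 1_{F^c}]\le\varepsilon.\qquad\square$$

### 4.3. Growth from a nucleus

**Lemma 4.** Let $H$ satisfy (B). Let $B\subsetneq P$, put $n'=n-|B|$, and let $Q$ be a uniformly random $t$-element subset of $P\setminus B$. The probability that two given pieces are not joined by a path with interior in $B\cup Q$ is at most
$$4(1-t/n')^{\gamma D/2}\le4e^{-\gamma t/(2K)}.$$

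*Proof.* The case $t=n'$ follows from the connectivity of $H$. Otherwise write $1-t/n'=e^{-\lambda}$.

First retain each piece of $P\setminus B$ independently with probability $t/n'$. This sample dominates the union of $\lfloor\gamma D\lambda\rfloor$ independent samples as in (B). It therefore fails to give a path with probability at most $2^{-\lfloor\gamma D\lambda\rfloor}\le2e^{-\gamma D\lambda/2}$.

A binomial variable with integer mean has that mean as a median [13]. So the sample has at most $t$ elements with probability at least $1/2$. Since failure is a decreasing event, the bound for $Q$ follows. $\square$

**Proposition 6 (Growth).** Let $G$ be connected and let $H$ be $\gamma$-robust. Condition on a value of $\sigma|_A$ that makes $A$ internally solved. Put $t_0=|\partial A|$ and $x=\gamma t_0/(4K)$, and assume $x\ge1$.

(a) With probability at least $1-(8+4/\varepsilon)e^{-x}$, the final cluster containing $A$ has at least $t_0/2$ members and reaches at least $(1-\varepsilon)n$ pieces.

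(b) $\mathbb P(\mathtt{Solve})\ge1-100e^{-x}/h$.

*Proof.* Put $B=\sigma(A)$ and $n'=n-|A|$. We reveal the pieces of the other people one at a time, and call them $Y_1,\dots,Y_{n'}$. Let $C_t$ be the component containing $B$ in the subgraph of $H$ induced by $B\cup\{Y_1,\dots,Y_t\}$. Put
$$S_t=\sigma^{-1}(C_t),\qquad U_t=P\setminus N[C_t].$$
The sets $U_t$ decrease, and each of $Y_1,\dots,Y_t$ lies in $C_t$ or in $U_t$.

The order of revealing is as follows. First reveal the pieces of $\partial A$. At each time $t\ge t_0$, choose next an unrevealed member of $\partial S_t$. Let $\tau$ be the first time $t\geq t_0$ at which there is none, and continue in an arbitrary order after $\tau$. Then $(Y_t)$ is a uniformly random ordering of $P\setminus B$.

For $t\le\tau$, everyone revealed by time $t$ has an acquaintance in $S_{t-1}$. Fact 2 and induction show that $S_t$ is internally solved for $t\le\tau$.

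A piece lies in $U_s$ exactly when it is not joined to a fixed piece of $B$ by a path with interior in $B\cup\{Y_1,\dots,Y_s\}$. Lemma 4 therefore gives, for $t_0\le s\le n'$ and every $j$,
$$\mathbb E|U_s|\le4n'(1-s/n')^{\gamma D/2},\qquad\mathbb P(Y_j\in U_s)\le4e^{-\gamma s/(4K)}.\tag{4.2}$$
For the second bound, condition on $Y_j$, add it to $B$, and use $s-1\ge s/2$. Part (a) follows from (4.2) with $s=t_0$ and Markov's inequality.

For (b), note that $\tau=n'$ implies $S_\tau=V$. Suppose that $\tau<n'$, and let $\rho$ be the number of $Y_1,\dots,Y_\tau$ that lie in $U_\tau$. Every member of $\partial S_\tau$ holds one of these pieces. Also $|S_\tau|\ge\tau-\rho$ and $n-|S_\tau|\ge n'-\tau$. Thus $\rho\ge h\min\{\tau-\rho,n'-\tau\}$, and so
$$\rho\ge\tfrac h2\min\{\tau,n'-\tau\}.$$

*Case 1: $\tau\le n'/2$.* Choose $i\ge0$ such that $s=2^it_0$ satisfies $s\le\tau<2s$. At least $hs/2$ of $Y_1,\dots,Y_{2s}$ lie in $U_s$. For fixed $i$, this has probability at most $16e^{-2^ix}/h$ by (4.2). The sum over $i$ is at most $32e^{-x}/h$.

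*Case 2: $\tau>n'/2$.* Choose $i\ge1$ with $2^{-i-1}n'<n'-\tau\le2^{-i}n'$, and put $s=\lceil(1-2^{-i})n'\rceil\le\tau$. Then $|U_s|\ge h2^{-i}n'/4$. For fixed $i$, this has probability at most $16\cdot2^{-i(\gamma D/2-1)}/h$ by (4.2). Since $\gamma D\ge4x$, the sum over $i$ is at most $64\cdot4^{-x}/h$.

Adding the two bounds proves (b). $\square$

### 4.4. Small puzzles

**Lemma 5.** A connected graph with $n\ge T$ vertices and maximum degree at most $\Delta$, where $\Delta\ge1$, contains at least $n/(2\Delta T^2)$ disjoint connected sets of size $T$.

*Proof.* Take a maximal family of such sets, with $a$ members. Each component of the remaining graph has fewer than $T$ vertices and is adjacent to the family. There are at most $\Delta aT$ such components, so $n\le aT+\Delta aT^2$. $\square$

Call a set $Q$ of pieces *dominating* if $N[Q]=P$.

**Proposition 7.** Suppose that $s_n\ge n^{-1/2}$. Suppose also that, for some $T\le(\log n)^3$, any given piece together with $T-1$ uniformly chosen others forms a connected dominating set with probability at least $1-n^{-2}$. Then $\mathbb P(\mathtt{Solve})=1-o(1)$, uniformly over connected $G$.

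*Proof.* If some person has $T-1$ acquaintances, apply the second hypothesis to these $T$ people and use facts 2 and 3.

Otherwise, Lemma 5 gives at least $n/(2T^3)$ disjoint connected sets of size $T$. Order each set successively, and let $X$ count those whose pieces are also successive. Since $s_T\ge s_n$, we have $\mathbb EX\ge n^{1/2}/(2T^3)$. As in (4.1),
$$\mathbb P(X=0)\le1/\mathbb EX+e^{2T^2/n}-1=o(1).$$
With probability at least $1-1/n$, every set in the family holds a dominating set of pieces. Fact 3 finishes the proof. $\square$

### 4.5. Proofs of the theorems

Each positive statement has a hypothesis that forces $n$ to be large when $c$ is small.

*Proof of Theorems 1(ii) and 2.* Put $\delta=1/(2\log(1/\gamma))$.

Suppose first that $K\le\delta\log n$. Then $s_n\ge n^{-1/2}$ by (A). Take $T=1+\lceil8K(\log n)/\gamma\rceil$. Lemma 4 and a union bound over all pieces verify the second hypothesis of Proposition 7. So $\mathtt{Solve}$ occurs with probability at least $1-\varepsilon$, which gives both theorems in this range.

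Now suppose that $K>\delta\log n$. Taking $c<\delta$, we may assume $K\le c\kappa$ in Theorem 1, and $K\le c\kappa/\log(2/h)$ in Theorem 2. Let $L$ and $M$ be as in Proposition 5. For small $c$ we have $M\ge2K$.

For $k\le\delta\log n$, the set of all successive sequences of length $k$ is $(\gamma,k/K)$-balanced, by (A) and Lemma 2. Every set $A$ considered in Proposition 5 has $|\partial A|\ge M-K\ge M/2$. Hence Proposition 6 applies to it with
$$x\ge\frac{\gamma\kappa}{8LK}.$$

In Theorem 1 this gives $x\ge\gamma/(8Lc)$, and the cluster in Proposition 6(a) has at least $\kappa/(4L)$ members. In Theorem 2 it gives $x\ge\gamma\log(2/h)/(8Lc)$. In either case the relevant failure probability in Proposition 6 is at most $\varepsilon/4$ for small $c$. Proposition 5 completes the proof. $\square$

*Proof of Theorem 3.* Since $K\ge m/(D_0+1)$, the negative statement follows from Theorem 1(i).

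For the positive statement we use the following observation. Given any pieces already drawn, the probability that some type is still missing after $t$ further uniform draws is at most $me^{-t/m}$. A set of pieces containing every type is connected and dominating.

Suppose first that $m\log m\le\frac12\log n$. An ordering of all the pieces is successive if the order in which the types first appear is successive in $H_0$. So $s_n\ge1/m!\ge n^{-1/2}$, and Proposition 7 applies with $T=1+\lceil3m\log n\rceil$.

Otherwise $m$ is large, and we apply Proposition 5 with $\delta=1/2$. To construct the balanced sets, let $2\le k\le\frac12\log n$, and put
$$a=\lceil k/\log m\rceil\le\min\{k,m\},\qquad q=a/m.$$
By Lemma 5, $H_0$ contains at least $m/(2D_0a^2)$ disjoint connected blocks of $a$ types. Fix a successive ordering of each block. Let $\mathcal S$ consist of the sequences whose first $a$ types list one block in its fixed order, and whose remaining types lie in the same block. These sequences are successive.

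One prescribed entry determines the block. Each unprescribed entry then falls in that block with probability at most $2q$, which is the second balance condition.

For the first condition, note that $r\ge\kappa/m\ge2\log m$. So a block has $ar\ge2k$ pieces, and a random sequence lies in $\mathcal S$ with probability at least
$$\frac m{2D_0a^2}\,m^{-a}\Big(\frac a{2m}\Big)^{k-a}\ge\frac{q^{k-1}}{2^kD_0\,a^{a+1}}\ge\frac{q^{k-1}}{D_0(2e^3)^k}.$$
The last step uses $a\le m$ and $a-1\le k/\log m$. As $k\ge2$, the set $\mathcal S$ is $(\gamma,q)$-balanced for some $\gamma=\gamma(D_0)$.

For small $c$ we have $M\ge2m\log m$. Hence $q\ge k/M$, and every set $A$ considered in Proposition 5 has $|\partial A|\ge M/2$. By the observation, $N[A]$ holds every type with conditional probability at least $1-me^{-M/(2m)}$. This is at least $1-\varepsilon/4$ for small $c$. On that event $\mathtt{Solve}$ occurs, by facts 2 and 3. $\square$

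## 5. Expanders and grids as puzzles

In this section we prove Proposition 1.

### 5.1. Expanders

Let $H$ be a $\beta$-expander, and put $b=\beta/4$. Call a vertex of a set $W$ *useful* if it has at least $bD$ neighbors outside $W$. If $|W|\le2n/3$, then at least $2bD|W|$ edges leave $W$, so at least $b|W|$ of its vertices are useful.

Start from any vertex $y_1$, put $W_i=N[\{y_1,\dots,y_i\}]$, and let $y_{i+1}$ be a useful vertex of $W_i$. A useful vertex is never one of $y_1,\dots,y_i$. The minimum degree is at least $\beta D$, so while $|W_i|\le2n/3$,
$$|W_i|\ge bDi,\quad\text{and }W_i\text{ has at least }b^2Di\text{ useful vertices}.\tag{5.1}$$
This holds for every $D$. From now on we assume $D\ge16/b^2$.

*Proof of (A).* Let $i<k\le K$. If $|W_i|>2n/3$, then $W_i$ contains at least $n/3\ge b^2Di$ unused pieces. Together with (5.1), this gives
$$s_k\ge\prod_{i<k}\frac{b^2i}K\ge\Big(\frac{b^2k}{eK}\Big)^{k-1}.$$

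For $s_n$, first require useful pieces until $|W_i|>2n/3$. By (5.1) this takes at most $K/b$ steps. It succeeds with probability at least
$$\prod_{i\le K/b}\frac{b^2i}K\ge\Big(\frac b{2e}\Big)^{K/b}.$$

From then on, put $u_i=n-|W_i|$ and $a_i=|W_i|-i$. Let $\widetilde{\mathbb E}$ refer to the process that always picks a uniformly random unused piece of $W_i$. By Jensen's inequality, a uniformly random continuation is successive with probability
$$\widetilde{\mathbb E}\prod_i\frac{a_i}{a_i+u_i}\ge\exp\Big(-\widetilde{\mathbb E}\sum_i\frac{u_i}{a_i}\Big).$$
At least $\beta Du_i$ edges leave $W_i$, all from unused pieces. So the conditional expected decrease of $u_i$ in one step is at least $\beta Du_i/a_i$. The total decrease is at most $n/3$, so the expected sum is at most $K/(3\beta)$. Hence $s_n\ge\gamma^K$ for small $\gamma$.

*Proof of (B).* Take $\gamma\le b^2/32$. We use sprinkling, as in [2]; see [9] for finer results on site percolation in regular graphs. Write the retained set as the union of two independent samples, each of density $q=1-e^{-1/(2\gamma D)}$. Then $qb^2D\ge8$.

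Starting from a given piece $y_1$, test untested useful pieces of the current set $W_i$ for membership in the first sample. Let $y_{i+1}$ be the next one that passes, and stop when $|W_i|>2n/3$.

If this exploration gets stuck at $W_i$, then by (5.1) fewer than $i$ of the first $\lceil b^2Di\rceil$ tests passed. This has probability at most $2^i(1-q/2)^{b^2Di}\le(2e^{-4})^i$. The sum over $i$ is less than $0.04$.

Run the exploration from both given pieces. With probability at least $0.92$, the two final sets share at least $n/3$ pieces. In that case the second sample contains a shared piece except with probability $e^{-1/(6\gamma)}$, and we obtain the required path. $\square$

### 5.2. Grids

Let $H_0$ be the $\ell\times\ell$ grid, with $m=\ell^2$. Then $D=5r-1$ and $m/5\le K\le m/4$.

*Proof of (A).* The *hook* of a vertex in a rooted tree is the number of its descendants, including itself. For a tree on $k$ vertices, the number of orderings in which parents precede children is $k!$ divided by the product of the hooks [14]. We construct a spanning tree of a square with small hooks.

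Let $\nu$ be the 2-adic valuation, with $\nu(0)=\infty$. Root $\{0,\dots,w-1\}^2$ at the origin. Let the parent of $(x,y)$ be $(x-1,y)$ if $\nu(x)\le\nu(y)$, and $(x,y-1)$ otherwise. The *level* $\max\{\nu(x),\nu(y)\}$ does not decrease on passing to the parent.

The descendants of a vertex of finite level $s$ thus form a connected set that avoids the lines on which a coordinate is divisible by $2^{s+1}$. So its hook is at most $4^{s+1}$. There are at most $2w^22^{-s}$ such vertices, and fewer than $2w$ vertices of infinite level. The logarithms of the hooks therefore sum to at most
$$4w\log w+2w^2\sum_{s\ge0}2^{-s}(s+1)\log4\le13w^2.$$

Taking $w=\ell$ and looking at the order in which the types first appear, we get $s_n\ge e^{-13m}\ge e^{-65K}$.

For $2\le k\le K$, take $w=\lceil\sqrt k\rceil$ and a subtree with $k$ vertices that contains the root. The product of its hooks is at most $e^{52k}$, and it has at least $m/4$ translates in the grid. Each ordering of each translate gives $r^k$ successive sequences of pieces. Thus
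$$s_k\ge\frac{k!\,e^{-52k}}{4m^{k-1}}\ge\Big(\frac{\gamma k}K\Big)^{k-1}$$
for a small absolute constant $\gamma$.

*Proof of (B).* This is a Peierls argument. Call a type *blocked* if none of its copies is retained. Types are blocked independently, with probability at most $u=e^{-1/(5\gamma)}$. Suppose that the types $x,y$ of the two given pieces are not joined by a grid path with unblocked interior.

Let $C$ be the component of $x$ among the unblocked types together with $x$. Let $\Pi$ consist of those members of $\partial C$ that are joined to $y$ by a path avoiding $C$. Then $\Pi$ is blocked and separates $x$ from $y$. By [16, Lemma 2], such a boundary of a connected subset of a box is connected once diagonal steps are allowed.

If $|\Pi|=j$, then $\Pi$ has a point within sup-distance $j$ of $x$ or $y$. Otherwise its bounding rectangle would have sides shorter than $\ell$ and contain neither point, so it could not separate them.

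By Lemma 1, applied to the grid with diagonals, at most $25^j$ possible sets $\Pi$ of size $j$ contain a given point. The failure probability is thus at most $\sum_{j\ge1}2(2j+1)^2(25u)^j$, which is below $1/2$ for small $\gamma$. $\square$

## 6. People graphs with hubs, expansion or power-law degrees

We use one standard consequence of Chernoff's bound. If $p\ge32(\log n)/n$, then with high probability $\mathcal G(n,p)$ is a $\frac18$-expander with maximum degree between $np/4$ and $2np$. Indeed, a set of $s\le n/2$ vertices sends out fewer than $psn/4$ edges with probability at most $n^{-2s}$.

*Proof of Proposition 3.* (a) Choose $k$ with $|\mathcal A_k(\kappa)|\ge(20\kappa/k)^{k-1}$. Every member of $\mathcal A_k(\kappa)$ contains a vertex with $|N[v]|\ge\kappa/k$. Let $j$ be the number of such vertices. Lemma 1 gives $10^{k-1}\le je^k$, so $k\le2+\log j$. Hence $\kappa\le k(d_j+1)\le(2+\log j)(d_j+1)$.

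(b) We may assume that $n$ is large. Take for $H$ a typical instance of $\mathcal G(n,C/\log n)$, with $C$ a large constant. By Proposition 1 and Theorem 2, $\mathbb P(\mathtt{Solve})\ge1/2$. Theorem 1(i) then gives $\kappa\ge K/400\ge(\log n)/(800C)$.

(c) The upper bound follows from (a). For the lower bound, put $d=d_1$, $b=\beta/4$ and $k=\lfloor c\min\{\log n,n/d\}\rfloor$, with $c$ small. If $k\le1$, the bound $\kappa\ge d$ suffices.

Otherwise, (5.1) applied to $G$ produces at least $n(b^2d)^{k-1}(k-1)!$ successive sequences of length $k$. These give at least $n(b^2d)^{k-1}/k$ connected sets with $bdk\le|N[A]|\le2dk$. A fraction of them, bounded below in terms of $\beta$, lies in a single family $\mathcal A_k(M)$ with $bdk\le M\le2dk$. Since $2\le k\le c\log n$, for small $c$ we obtain
$$|\mathcal A_k(M)|\ge(40d)^{k-1}\ge(20M/k)^{k-1}.$$
Thus $\kappa\ge bdk$. $\square$

*Proof of Corollary 1.* By symmetry, assume $D\ge d$. We have $h(G)\ge\beta$, and Proposition 3(c) gives $\kappa/K=\Theta(\min\{D,\,dD(\log n)/n\})$. In the supercritical case $D\to\infty$, so $H$ is robust. Apply Theorems 1(i) and 2. $\square$

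*Proof of Corollary 2.* Exchange the roles of the two graphs. The upper bound follows from Theorem 2 and the expansion of $\mathcal G(n,p)$.

For the lower bound, the people graph must be connected, so $p_c\ge(\log n)/(2n)$ for large $n$. At such densities its maximum degree is at most $10np_c$ with high probability. Theorem 1(i) gives $1/2\le2000\,\kappa(H)\,p_c+o(1)$. $\square$

*Proof of Proposition 2.* Let $G$ consist of a hub with $\Delta=\lfloor m\log m/(8(D_0+1))\rfloor$ leaves, and a path on all the remaining people that is attached to the hub at one end. Then $\kappa\ge\Delta$. The following statements hold with high probability.

1. The hub and its leaves fail to reach at least $m^{3/4}$ types. The expected number of unreached types is at least $m^{7/8-o(1)}$, and the variance is $O(\Delta)$ by bounded martingale differences.
2. Consequently, some person $v$ among the first $m^{1/3}$ on the path holds an unreached type.
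3. No two of the first $2m^{1/3}$ people on the path hold compatible pieces, by a union bound.
4. Every internally solved subset of the path has at most $1+\log n$ members. This follows from Theorem 1(i) for the graph consisting of the path and isolated vertices, whose capacity is $O(\log n)$.

Until $v$ merges, every other cluster lies on one side of $v$. A cluster on the hub's side holds no piece compatible with $\sigma(v)$. A cluster on the other side that is acquainted with $v$ lies among the next $1+\log n$ people, so it holds no such piece either. Hence $v$ never merges. $\square$

*Proof of Proposition 4.* The idea is that, with probability bounded away from zero, no vertex carries more than a small share of the half-edges. The capacity is then a small multiple of $n$.

Fix $0<s<\alpha-1$ and an integer $q\ge2/s$. Put $\Lambda=\sum_v\xi_v$. For $\eta>0$, consider the event
$$E=\Big\{\max_v\xi_v\le\eta\Lambda,\quad\sum_v\xi_v^s\le2n\,\mathbb E\xi_1^s,\quad\Lambda\text{ is even}\Big\}.$$

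We claim that $\liminf_n\mathbb P(E)>0$. Put $z=n^{1/(\alpha-1)}$. Both $\mathbb P(\xi_1>z)$ and $\mathbb P(z/2<\xi_1\le z)$ have order $1/n$. So with probability bounded away from zero, no degree exceeds $z$ and exactly $\lceil2/\eta\rceil$ degrees exceed $z/2$. This implies the first condition. The second holds with high probability by the law of large numbers. The third costs a further constant factor, since a single degree takes bounded values of either parity with positive probability.

On $E$ no parity correction is made, so the conditioned graph is invariant under relabeling. Condition on degrees in $E$, and let $d(v)$ be the number of distinct neighbors of $v$.

For large $n$, any $i\le q$ specified disjoint pairs of half-edges are all matched with probability at most $(2/\Lambda)^i$. Hence distinct vertices $u_1,\dots,u_q$ are all adjacent to $v$ with probability at most
$$\prod_{i=1}^q\min\{1,2\xi_{u_i}\xi_v/\Lambda\}\le\prod_{i=1}^q(2\xi_{u_i}\xi_v/\Lambda)^s.$$
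Summing over these vertices bounds the $q$th factorial moment of $d(v)$ by $Cn^q(\xi_v/\Lambda)^2$. Here and below the constants do not depend on $\eta$. Thus
$$\mathbb E\sum_v(d(v)+1)^q\le C'(n+\eta n^q).$$

Proposition 3(a) implies $\kappa\le C_q\big(\sum_v(d(v)+1)^q\big)^{1/q}$. So $\mathbb E[\kappa\mid E]\le C''\eta^{1/q}n$ for large $n$. By Theorem 1(i),
$$\mathbb P(\mathtt{Solve}\mid E)\le200\,C''D\,\eta^{1/q},$$
which is less than $1/2$ for small $\eta$. $\square$

## 7. Discussion and future directions

The capacity lies between the maximum degree and roughly $\log n$ times the maximum degree. At the lower end, a solution can start from a single hub, and we expect a coarse transition. Otherwise it needs many independent pieces of luck. This suggests the following extension of Conjecture 3 of [5].

**Conjecture 1.** Let the puzzles $H$ have $h(H)$ bounded below and maximum degree $o(\kappa(H))$. Then the transition for an Erdős–Rényi people graph is sharp.

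Proposition 2 shows that the capacity alone does not determine when a network with bottlenecks finishes the puzzle.

**Open Problem 1.** Find a graph invariant that gives the threshold for $\mathtt{Solve}$, up to a constant factor, for every connected network and every robust puzzle.

Our results allow one of the two graphs to be arbitrary. When both have hubs, a group may be well connected in the network through one member and in the puzzle through another.

**Open Problem 2.** Determine the threshold when both graphs have heavy-tailed degrees.

It was observed in [5] that real collaboration networks solve problems even though their power-law models cannot. Theorem 3 offers an explanation. When ideas are shared by many people, a few well connected individuals reduce the population needed for a solution from exponential to polynomial in the size of the problem.
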